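\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem A}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\ltsr}{\operatorname{ltsr}}
\newcommand{\rtsr}{\operatorname{rtsr}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{The Stable Rank of $L^p$-Operator Algebras of Nonamenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countable nonamenable group. We prove that the reduced group algebra $F^p_\lambda(G)$ has infinite right topological stable rank when $1\leq p<2$, and infinite left topological stable rank when $2<p<\infty$. In particular its invertible elements are not dense, so the Dykema--Haagerup--R\o rdam theorem has no analogue at any exponent $p\neq2$, for any nonamenable group. For $p>1$ the result extends to all unital full and reduced crossed products. It also shows that R\o rdam's theorem on simple, finite, UHF-stable algebras fails on $L^p$-spaces. The proof does not use free subgroups. From a spectral gap and a Kashin subspace we build a matrix over $\C G$ which is bounded below on $\ell^p$, although it has many more columns than rows.
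\end{abstract}

\maketitle

\section{Introduction}

Dykema, Haagerup, and R\o rdam \cite{DHR} proved that the invertible elements are dense in the reduced $C^*$-algebra of a free group. In the terminology of Rieffel \cite{Rieffel}, this algebra has topological stable rank one. The same holds for torsion-free nonelementary hyperbolic groups \cite{DykemaHarpe}, and more generally for acylindrically hyperbolic groups with trivial finite radical \cite{GerasimovaOsin}. We ask whether any nonamenable group has the corresponding property on $\ell^p$ for an exponent $p\neq2$, and we show that none does.

The question belongs to the program, set out by Phillips \cite{PhillipsCrossed,PhillipsProblems}, of deciding which parts of the structure theory of $C^*$-algebras survive on $L^p$-spaces; see \cite{Gardella} for a survey. For reduced group algebras a good deal does survive. Hejazian and Pooya \cite{HejazianPooya} showed that $F^p_\lambda(G)$ is simple and has a unique trace when $G$ is a Powers group and $1<p<\infty$. Phillips \cite{PhillipsSimple} extended the simplicity statement to all $C^*$-simple groups.

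The closest earlier results in the opposite direction are of two kinds. Willis \cite{Willis} found a convolution operator on $\ell^1$ of a free group which is bounded below but not surjective, and Choi \cite{Choi} studied this phenomenon on $\ell^p(G)$. Such an operator cannot be approximated by invertible ones. However, the example depends on a free subgroup, and it shows only that the stable rank exceeds one. For arbitrary nonamenable groups, Bartholdi and Kielak \cite{Bartholdi} constructed injective maps from a free module over a group ring into a free module of smaller rank. Injectivity on finitely supported vectors is not stable under norm perturbations, so it gives no information about stable rank.

Our main tool is a norm version of the Bartholdi--Kielak theorem, valid for each $p$ in $(1,2)$. Each output coordinate of the operator is a sum of a few translated input coordinates. The inputs are required to take values in a subspace on which the $\ell^1$ and $\ell^2$ norms are comparable, as provided by Kashin's theorem. We pair the output with a test vector made from the signs of the input. The diagonal terms are then large by the choice of subspace. The other terms are controlled by an averaging operator on $L^{q/2}$, where $q$ is the conjugate exponent of $p$, and nonamenability makes this operator small exactly when $p<2$. The idea of combining expansion with almost Euclidean subspaces has been used in finite dimensions by Guruswami, Lee, and Razborov \cite{GLR}. A contrast between $p<2$ and $p=2$ for sparse random matrices appears in \cite{GMM}.

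\begin{mainthm}
Let $G$ be a countable nonamenable group. Then
\[
 \rtsr\bigl(F^p_\lambda(G)\bigr)=\infty\quad(1\leq p<2),
 \qquad
 \ltsr\bigl(F^p_\lambda(G)\bigr)=\infty\quad(2<p<\infty).
\]
The same holds for the full algebra $F^p(G)$. In particular, for $p\neq2$ the invertible elements are not dense in either algebra.
\end{mainthm}

The left and right topological stable ranks of a Banach algebra can differ \cite{DLMR}. For $p\neq1,2$ we do not determine the other one-sided rank of $F^p_\lambda(G)$, and we make no claim about the Bass stable rank.

\subsection{Conventions and preliminaries}
Scalars are complex, groups are countable and discrete, and measure spaces are nonzero and $\sigma$-finite. The algebra $F^p_\lambda(G)$ is the norm closure of $\C G$ acting on $\ell^p(G)$ by left convolution. The algebra $F^p(G)$ is the completion of $\C G$ with respect to all isometric representations of $G$ on $L^p$-spaces. Both are equal to $\ell^1(G)$ when $p=1$.

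Let $A$ be a unital Banach algebra. A matrix $a\in M_{m\times N}(A)$ is \emph{right invertible} if $ab=1_m$ for some $b\in M_{N\times m}(A)$. The \emph{right topological stable rank} $\rtsr(A)$ is the least $n$ such that the right invertible rows are dense in $M_{1\times n}(A)$. It is infinite if there is no such $n$. We put $\ltsr(A)=\rtsr(A^{\op})$. If the invertible elements are dense, then both ranks are equal to one. The algebra $A$ is \emph{stably finite} if $ab=1$ implies $ba=1$ in every $M_n(A)$.

An operator $T$ between Banach spaces is \emph{bounded below} if there is $\gamma>0$ with $\|T\xi\|\geq\gamma\|\xi\|$ for all $\xi$. This does not depend on the choice of equivalent norms, so we need not specify the norm on a finite direct sum.

Suppose that $G$ acts on $(\Omega,\mu)$ by measure-preserving transformations. We write
\[
 (u_gf)(\omega)=f(g^{-1}\omega)
\]
for the associated isometry of each space $L^p(\Omega)$. The action has a \emph{spectral gap} if there is a nonempty finite set $F\subseteq G$ such that
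\begin{equation}\label{eq:gap}
 \Bigl\|\frac1{|F|}\sum_{s\in F}u_s\Bigr\|_{B(L^2(\Omega))}<1.
\end{equation}
The norm here is taken on all of $L^2(\Omega)$. By Kesten's theorem \cite{Kesten}, the left translation action of a nonamenable group on itself has a spectral gap. So does its action on $G\times Z$ by translation in the first variable, for any measure space $Z$.

A matrix $T\in M_{m\times N}(\C G)$ defines an operator
\[
 u(T):L^p(\Omega)^N\longrightarrow L^p(\Omega)^m,
\]
obtained by replacing each group element $g$ by $u_g$.

For a finite set $I$ and $y\in\C^I$ we use the normalized norms
\[
 |y|_1=\frac1{|I|}\sum_{i\in I}|y_i|,
 \qquad
 |y|_2=\Bigl(\frac1{|I|}\sum_{i\in I}|y_i|^2\Bigr)^{1/2}.
\]

\section{Averaging operators and Euclidean subspaces}

The construction has two inputs. The first is the only place where the spectral gap is used.

\begin{lem}[Small averages]\label{lem:average}
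Suppose that the action of $G$ on $\Omega$ has a spectral gap. Let $1<r<\infty$ and $\rho>0$. There are $s_1,\ldots,s_d\in G$, not necessarily distinct, such that
\[
 P=\frac1d\sum_{a=1}^du_{s_a}
\]
has norm at most $\rho$ on $L^r(\Omega)$.
\end{lem}

\begin{proof}
Let $P_0$ be the operator in \eqref{eq:gap}. It is contractive on $L^1(\Omega)$ and $L^\infty(\Omega)$, and it has norm less than one on $L^2(\Omega)$. By the Riesz--Thorin theorem it has norm less than one on $L^r(\Omega)$. Take $P=P_0^k$ with $k$ large, and let $s_1,\ldots,s_d$ list the $d=|F|^k$ products of $k$ elements of $F$, with multiplicity.
\end{proof}

The second input is Kashin's theorem \cite{Kashin}; see also \cite[Chapter~6]{Pisier}. It provides an absolute constant $c_0>0$ such that, for every $L\geq1$, the space $\mathbb R^{2L}$ contains an $L$-dimensional subspace on which $|y|_1\geq c_0|y|_2$. We need the complex form.

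\begin{lem}[Kashin subspaces]\label{lem:kashin}
There is an absolute constant $c>0$ with the following property. If $I$ is a set with $2L$ elements, then $\C^I$ contains a subspace $Y$ of complex dimension $L$ such that
\begin{equation}\label{eq:kashin}
 |y|_1\geq c\,|y|_2\qquad(y\in Y).
\end{equation}
\end{lem}

\begin{proof}
Let $Y_0\subseteq\mathbb R^I$ be given by Kashin's theorem, and put $Y=Y_0+iY_0$. For $y=y'+iy''$ with $y',y''\in Y_0$,
\[
 |y|_1\geq\max\{|y'|_1,|y''|_1\}
 \geq c_0\max\{|y'|_2,|y''|_2\}
 \geq\frac{c_0}{\sqrt2}\,|y|_2.\qedhere
\]
\end{proof}

It is essential that $c$ does not depend on $L$. We have no useful bound for the number $d$ in Lemma~\ref{lem:average}, and $L$ will be much larger than $d$.

\section{Rectangular convolution matrices}

Throughout this section $1<p<2$, and the action of $G$ on $\Omega$ has a spectral gap. Put
\[
 q=\frac p{p-1},\qquad r=\frac q2.
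\]
Then $1<r<\infty$, and
\begin{equation}\label{eq:exponents}
 (p-1)q=(2p-2)r=p.
\end{equation}

\subsection{Construction of the matrix}
Fix an integer $k\geq1$, and set
\[
 D=2k,\qquad \rho=\Bigl(\frac c{2D}\Bigr)^2.
\]
Choose $s_1,\ldots,s_d$ and $P$ as in Lemma~\ref{lem:average} for these values of $r$ and $\rho$. Put
\[
 \Theta=\{1,\ldots,d\}^D,\qquad m=|\Theta|,\qquad
 I=\{1,\ldots,D\}\times\Theta.
\]
Thus $|I|=2km$. Let $Y\subseteq\C^I$ be a subspace of dimension $km$ satisfying \eqref{eq:kashin}.

For $(j,\theta)\in I$ write
\[
 v_{j,\theta}=u_{s_{\theta_j}}.
\]
If $j\neq l$ and $\theta$ is uniformly distributed on $\Theta$, then $\theta_j$ and $\theta_l$ are independent. Hence
\begin{equation}\label{eq:independence}
 \frac1m\sum_{\theta\in\Theta}v_{j,\theta}^{-1}v_{l,\theta}=P'P
 \quad(j\neq l),
 \qquad\text{where } P'=\frac1d\sum_{a=1}^du_{s_a}^{-1}.
\end{equation}
Since $P'$ is a contraction, $P'P$ has norm at most $\rho$ on $L^r(\Omega)$.

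An element $x\in L^p(\Omega;Y)$ has scalar coordinate functions $x_{j,\theta}\in L^p(\Omega)$. Define
\begin{equation}\label{eq:operator}
 W:L^p(\Omega;Y)\longrightarrow L^p(\Omega)^\Theta,
 \qquad
 (Wx)_\theta=\frac1D\sum_{j=1}^Dv_{j,\theta}\,x_{j,\theta}.
\end{equation}
Choose a basis $y^{(1)},\ldots,y^{(km)}$ of $Y$, and use it to identify $L^p(\Omega;Y)$ with $L^p(\Omega)^{km}$. Then $W=u(T)$, where $T\in M_{m\times km}(\C G)$ has entries
\[
 T_{\theta,i}=\frac1D\sum_{j=1}^Dy^{(i)}_{j,\theta}\,s_{\theta_j}.
\]

\subsection{The lower bound}

\begin{prop}\label{prop:embedding}
For every $x\in L^p(\Omega;Y)$,
\begin{equation}\label{eq:lower}
 \max_{\theta\in\Theta}\|(Wx)_\theta\|_p
 \geq\frac c{2D}\Bigl(\int_\Omega|x(\omega)|_2^p\,d\mu(\omega)\Bigr)^{1/p}.
\end{equation}
Consequently, for every $k\geq1$ there are $m\geq1$ and $T\in M_{m\times km}(\C G)$ such that $u(T):L^p(\Omega)^{km}\to L^p(\Omega)^m$ is bounded below.
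\end{prop}

\begin{proof}
Put $f(\omega)=|x(\omega)|_2$. By homogeneity we may assume that $\|f\|_p=1$. Then \eqref{eq:exponents} gives
\begin{equation}\label{eq:normalization}
 \|f^{p-1}\|_q=\|f^{2p-2}\|_r=1.
\end{equation}
Choose measurable functions $\sigma_{j,\theta}$ of modulus one with $\sigma_{j,\theta}x_{j,\theta}=|x_{j,\theta}|$. Define the test functions
\[
 \zeta_\theta=\sum_{l=1}^Dv_{l,\theta}\bigl(f^{p-1}\sigma_{l,\theta}\bigr),
\]
and consider the number
\[
 \Lambda=\frac1m\sum_{\theta\in\Theta}\int_\Omega(Wx)_\theta\,\zeta_\theta\,d\mu.
\]
By \eqref{eq:normalization} we have $\|\zeta_\theta\|_q\leq D$. H\"older's inequality therefore gives
\begin{equation}\label{eq:upper}
 |\Lambda|\leq D\max_{\theta}\|(Wx)_\theta\|_p.
\end{equation}

We now estimate $\Lambda$ from below. Since the action preserves $\mu$, substituting \eqref{eq:operator} gives
\[
 \Lambda=\frac1{|I|}\sum_{(j,\theta)\in I}
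 \int_\Omega x_{j,\theta}\;v_{j,\theta}^{-1}\zeta_\theta\,d\mu.
\]
Separating the term $l=j$ in the definition of $\zeta_\theta$, we write
\[
 v_{j,\theta}^{-1}\zeta_\theta=f^{p-1}\sigma_{j,\theta}+R_{j,\theta},
 \qquad
 R_{j,\theta}=\sum_{l\neq j}v_{j,\theta}^{-1}v_{l,\theta}
 \bigl(f^{p-1}\sigma_{l,\theta}\bigr).
\]
Let $\Lambda=\Lambda_0+\Lambda_1$ be the corresponding decomposition.

The function $x$ takes values in $Y$. By \eqref{eq:kashin},
\begin{equation}\label{eq:diagonal}
 \Lambda_0=\int_\Omega f^{p-1}\,|x|_1\,d\mu
 \geq c\int_\Omega f^p\,d\mu=c.
\end{equation}

For the remaining term, the Cauchy--Schwarz inequality gives, pointwise on $\Omega$,
\[
 |R_{j,\theta}|^2
 \leq(D-1)\sum_{l\neq j}v_{j,\theta}^{-1}v_{l,\theta}\bigl(f^{2p-2}\bigr).
\]
Regard $R=(R_{j,\theta})$ as a function from $\Omega$ to $\C^I$. Averaging over $I$ and using \eqref{eq:independence}, we obtain
\[
 |R|_2^2\leq(D-1)^2\,P'P\bigl(f^{2p-2}\bigr).
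\]
Take $L^r$-norms and recall that $q=2r$. By \eqref{eq:normalization},
\[
 \bigl\|\,|R|_2\,\bigr\|_q^2
 \leq D^2\bigl\|P'P\bigl(f^{2p-2}\bigr)\bigr\|_r
 \leq D^2\rho=\frac{c^2}4.
\]
The Cauchy--Schwarz inequality on $I$, followed by H\"older's inequality on $\Omega$, now gives
\begin{equation}\label{eq:offdiagonal}
 |\Lambda_1|\leq\int_\Omega f\,|R|_2\,d\mu\leq\frac c2.
\end{equation}
By \eqref{eq:diagonal} and \eqref{eq:offdiagonal}, $|\Lambda|\geq c/2$. Together with \eqref{eq:upper}, this proves \eqref{eq:lower}. The last assertion follows because $Y$ is finite dimensional, so that the identification of $L^p(\Omega;Y)$ with $L^p(\Omega)^{km}$ is an isomorphism.
\end{proof}

\begin{rem}
For $\Omega=G$ and $k\geq2$, neither hypothesis can be removed. Suppose that $G$ is amenable and that the entries of $T\in M_{m\times km}(\C G)$ are supported in a finite set $S$. Choose a finite set $F$ with $|SF|<k|F|$. Counting dimensions shows that $u(T)$ kills a nonzero vector supported in $F$. If instead $G$ is arbitrary and $p\geq2$, then $u(T)$ has a nonzero kernel on $\ell^2(G)^{km}$, by von Neumann dimension, and hence on $\ell^p(G)^{km}$.
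\end{rem}

\section{Infinite stable rank}

We first pass from rows to rectangular matrices. This is a standard argument, going back to Rieffel's computation of the stable rank of matrix algebras \cite[Section~6]{Rieffel}. We include the form that we need.

\begin{lem}\label{lem:matrices}
Let $A$ be a unital Banach algebra with $\rtsr(A)=n<\infty$. If $N\geq m+n-1$, then the right invertible matrices are dense in $M_{m\times N}(A)$.
\end{lem}

\begin{proof}
We use induction on $m$. For $m=1$, it suffices to perturb the first $n$ entries.

Let $m\geq2$, so that $N\geq n+1$, and let $a\in M_{m\times N}(A)$. After an arbitrarily small perturbation, there are $z_1,\ldots,z_n\in A$ with $\sum_{i=1}^na_{1i}z_i=1$. For each $i\leq n$, multiply the $i$th column on the right by $z_i(1-a_{1N})$ and add the result to the last column. The entry in position $(1,N)$ becomes $1$. Further column operations clear the rest of the first row. Thus there is an invertible $U\in M_N(A)$ with
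\[
 aU=\begin{pmatrix}0&1\\ b&e\end{pmatrix},
 \qquad b\in M_{(m-1)\times(N-1)}(A).
\]
By induction, $b$ is a limit of matrices $b'$ having right inverses $y$. For each such $b'$,
\[
 \begin{pmatrix}0&1\\ b'&e\end{pmatrix}
 \begin{pmatrix}-ye&y\\ 1&0\end{pmatrix}=1_m.
\]
Hence $aU$, and therefore $a$, is a limit of right invertible matrices.
\end{proof}

\begin{lem}\label{lem:open}
Let $V:E\to E'$ be a bounded operator between Banach spaces which is bounded below and not surjective. Then no operator sufficiently close to $V$ is surjective.
\end{lem}

\begin{proof}
Suppose that $\|V\xi\|\geq\gamma\|\xi\|$ for all $\xi$ and that $\|V-V'\|<\gamma/2$. Then $\|V'\xi\|\geq\gamma\|\xi\|/2$. If $V'$ were surjective, it would have an inverse of norm at most $2/\gamma$. The Neumann series would then show that $V$ is invertible, a contradiction.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $G$ act on $(\Omega,\mu)$ by measure-preserving transformations with a spectral gap. Let $A$ be a unital Banach algebra, and let
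\[
 \pi:A\longrightarrow B(L^p(\Omega))
\]
be a bounded unital homomorphism whose range contains $u_g$ for every $g\in G$.
\begin{enumerate}
 \item If $1<p<2$, then $\rtsr(A)=\infty$.
 \item If $2<p<\infty$, then $\ltsr(A)=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose that $\rtsr(A)=n<\infty$. Apply Proposition~\ref{prop:embedding} with $k=n+1$, obtaining $m$ and $T$. Let $T_0$ be the matrix $T$ with its last column deleted. It has
\[
 N=(n+1)m-1\geq m+n-1
\]
columns. The operator $u(T_0)$ is a restriction of $u(T)$, so it is bounded below. It is not surjective: since $u(T)$ is injective, the image under $u(T)$ of a nonzero vector in the last coordinate does not lie in the range of $u(T_0)$.

By hypothesis there is $a\in M_{m\times N}(A)$ with $\pi(a)=u(T_0)$, where $\pi$ is applied entrywise. By Lemma~\ref{lem:matrices}, $a$ is a limit of right invertible matrices $a'$. Since $\pi$ is bounded and unital, the operators $\pi(a')$ are surjective and converge to $u(T_0)$ in norm. This contradicts Lemma~\ref{lem:open}.

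(2) Taking transposes gives a bounded unital representation of $A^{\op}$ on $L^{p/(p-1)}(\Omega)$. The transpose of $u_g$ is $u_{g^{-1}}$. Part (1) therefore applies, and $\ltsr(A)=\rtsr(A^{\op})=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $\Omega=G$ with counting measure and the left translation action, which has a spectral gap. For $p>1$, apply Theorem~\ref{thm:criterion} to the left regular representations of $F^p_\lambda(G)$ and $F^p(G)$ on $\ell^p(G)$. For $p=1$ both algebras are $\ell^1(G)$, and we apply Theorem~\ref{thm:criterion}(1) to its left regular representation on $\ell^{3/2}(G)$.
\end{proof}

For $1<p<\infty$, let $PF_p^*(G)$ denote the completion of $\C G$ in the maximum of the convolution norms on $\ell^p(G)$ and $\ell^{p/(p-1)}(G)$. For these involutive algebras, and for $\ell^1(G)$, both parts of Theorem~\ref{thm:criterion} apply.

\begin{cor}
If $G$ is nonamenable, then the left and right topological stable ranks of $\ell^1(G)$ are infinite. The same holds for $PF^*_p(G)$ when $p\neq2$.
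\end{cor}

\begin{proof}
Use the regular representations on $\ell^{3/2}(G)$ and $\ell^3(G)$ in the first case, and the two defining representations in the second.
\end{proof}

\section{Crossed products and UHF-stable algebras}

In this section $1<p<\infty$ and $p\neq2$. We say that an algebra has \emph{infinite rank} if its right topological stable rank is infinite when $p<2$, and its left topological stable rank is infinite when $p>2$.

\subsection{Crossed products}
We use the full and reduced crossed products of \cite{PhillipsCrossed}.

\begin{cor}
Let $B$ be a unital closed subalgebra of $B(L^p(Z))$, and let $\alpha$ be an isometric action of a nonamenable group $G$ on $B$. Then $F^p(G,B,\alpha)$ and $F^p_\lambda(G,B,\alpha)$ have infinite rank.
\end{cor}

\begin{proof}
The regular covariant representation gives a contractive unital representation of each algebra on $L^p(G\times Z)$. It sends $1\delta_g$ to translation by $g$ in the first variable. Theorem~\ref{thm:criterion} applies with $\Omega=G\times Z$.
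\end{proof}

\subsection{A simple finite example}
R\o rdam \cite{Rordam} proved that the tensor product of a simple, unital, stably finite $C^*$-algebra with a UHF algebra has stable rank one. We show that the corresponding statement fails on $L^p$-spaces.

Let $G$ be the free group on two generators, and put $A_0=F^p_\lambda(G)$. This algebra is simple \cite{HejazianPooya}. Give $Z=\{0,1\}^{\mathbb N}$ the uniform product measure. Let $D_k\cong M_{2^k}$ be the algebra of operators on $L^p(Z)$ acting in the first $k$ coordinates. Define
\[
 A_k=A_0\otimes D_k\cong M_{2^k}(A_0),
 \qquad
 A=\overline{\bigcup_{k\geq1}A_k}\subseteq B(L^p(G\times Z)).
\]
Each $A_k$ is closed, and $A$ is the spatial tensor product of $A_0$ with the spatial $L^p$ UHF algebra of type $2^\infty$ from \cite{PhillipsUHF}.

\begin{prop}
The algebras $A_0$ and $A$ are simple and stably finite, and they have infinite rank.
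\end{prop}

\begin{proof}
The statement about ranks follows from Theorem~\ref{thm:criterion}.

For simplicity of $A$ we use averaging, as in \cite{PhillipsUHF}. For $l>k$, let $E_{k,l}(a)$ be the average of $waw^{-1}$ over the signed permutation matrices $w$ acting in coordinates $k+1,\ldots,l$. This map is a contraction on $A$ and preserves every ideal. If $a\in A_j$ and $l\geq j$, then $E_{k,l}(a)$ is the normalized partial trace of $a$ over those coordinates. It lies in $A_k$ and does not depend on $l$. By density, the limit
\[
 E_k(a)=\lim_{l\to\infty}E_{k,l}(a)\in A_k
\]
exists for every $a\in A$, and $E_k(a)\to a$ as $k\to\infty$. A nonzero closed ideal of $A$ therefore meets some $A_k$ nontrivially. Since $A_k$ is simple, the ideal contains $1$.

We next show that $A_0$ is stably finite. The algebra for the conjugate exponent is isomorphic to $A_0^{\op}$, so we may assume that $p<2$. For $a\in A_0$ put
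\[
 \widehat a=a\delta_e\in\ell^p(G)\subseteq\ell^2(G).
\]
This map is injective, and $\widehat{ab}=\widehat a*\widehat b$. Let $M$ be the group von Neumann algebra of $G$, and identify $\ell^2(G)$ with $L^2(M)$. The product of two elements of $L^2(M)$ lies in $L^1(M)$, and it is determined by its Fourier coefficients, which are given by convolution. Thus $a\mapsto\widehat a$ is a unital embedding of $A_0$ in the algebra of operators affiliated with $M$. The latter algebra is stably finite because $M$ is finite. Hence $A_0$ and all the $A_k$ are stably finite.

Finally, suppose that $ab=1$ in $M_n(A)$. Choose $a_k,b_k\in M_n(A_k)$ converging to $a$ and $b$. For large $k$ the product $a_kb_k$ is invertible in $M_n(A_k)$. By stable finiteness of $A_k$,
\[
 b_k(a_kb_k)^{-1}a_k=1.
\]
Passing to the limit gives $ba=1$.
\end{proof}

\begin{rem}
The direction of the inequality between $p$ and $2$ enters only through the condition $r=q/2>1$. At $p=2$ the averaging operator in \eqref{eq:independence} acts on $L^1$, where it has norm one for every group. This is consistent with \cite{DHR}. For the free group on two generators, the argument shows that the right topological stable rank of $F^p_\lambda(G)$ is infinite for every $p<2$, whereas it is equal to one at $p=2$.
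\end{rem}

\end{document}
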